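\documentclass[11pt]{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Khyp}{K_{\mathrm{hyp}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
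\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short solution to Siegel's problem for $E$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fres\'an and Jossen that a certain explicit $E$-function is transcendental over the algebra generated by hypergeometric $E$-functions. The obstruction we use is that a ratio of differences of critical values of $x^4-x^2+x$ lies in no cyclotomic field. The proof rests on textbook Picard--Vessiot theory. It needs neither Andr\'e's theory of $E$-operators nor Katz's classification of hypergeometric Galois groups.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and overview}

Siegel \cite{Siegel1929} defined $E$-functions in 1929 in order to extend the Lindemann--Weierstrass theorem beyond the exponential. An \emph{$E$-function} is a series $\sum b_nz^n/n!$ with algebraic coefficients that solves a non-zero linear differential equation over $\Qbar(z)$, and such that the conjugates of $b_n$ and the common denominator of $b_0,\dots,b_n$ grow at most exponentially in $n$. (Siegel allowed slightly faster growth, so these are also $E$-functions in his sense.) His examples were the \emph{hypergeometric $E$-functions}
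\[
\sum_{n=0}^\infty \frac{(\alpha_1)_n\cdots(\alpha_p)_n}{(\beta_1)_n\cdots(\beta_q)_n}\,\lambda^nz^{(q-p)n}, \tag{$\ast$}
\]
where $0\leq p<q$, $\alpha_i\in\IQ$, $\beta_j\in\IQ\setminus\IZ_{\leq0}$, $\lambda\in\Qbar$, and $(x)_n=x(x+1)\cdots(x+n-1)$. They led him to the following problem, see also \cite[p.\,58]{Siegel}.

\medskip
\emph{Is every $E$-function a polynomial, with coefficients in $\Qbar[z]$, in hypergeometric $E$-functions?}
\medskip

Gorelov \cite{Gorelov} showed that this is so for solutions of homogeneous equations of order at most two. Fischler and Rivoal \cite{FR} found that a positive answer in general would be incompatible with standard conjectures on periods. The problem was then solved by Fres\'an and Jossen \cite{FJ}, whose result we prove again here.

\begin{mainthm}[Fres\'an--Jossen]
The series
\[
E_0(z)=\sum_{n=0}^\infty\Biggl(\sum_{m=0}^{\lfloor 2n/3\rfloor}\frac{(\frac14)_{n-m}}{(2n-3m)!\,(2m)!}\Biggr)z^n
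\]
is an $E$-function, and it is transcendental over the $\Qbar[z]$-algebra generated by hypergeometric $E$-functions. In particular, Siegel's problem has a negative answer.
\end{mainthm}

The proof in \cite{FJ} is the only one we know of. It builds tannakian categories of $D$-modules from Andr\'e's theory of $E$-operators \cite{Andre} and the Fourier transform. It then goes through Katz's list \cite{Katz} of the Galois groups of confluent hypergeometric equations, including exceptional cases in ranks eight and nine, to find those that involve $\fsl_3$.

Our proof never determines the Galois group of a hypergeometric equation. Up to a power of $z$, the series $E_0$ comes from a differential system of rank three, whose formal solutions at infinity involve three exponentials $e^{s_1z},e^{s_2z},e^{s_3z}$. A count of residues shows that its Galois group contains $\SL_3$. For a hypergeometric equation, the exponentials $e^{sz}$ that occur have $s=0$ or $s=\rho\zeta$, with $\rho$ fixed and $\zeta$ a root of unity. But
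\[
\frac{s_3-s_1}{s_2-s_1}\quad\text{lies in no cyclotomic field.}
\]
We can therefore rescale the exponentials so as to fix all solutions of the hypergeometric equation, while acting on those of the system by a non-scalar matrix. Given finitely many hypergeometric equations, conjugates and commutators of these rescalings produce automorphisms that fix the solutions of all of them and still realise every element of $\SL_3$. The theorem follows.

Much is borrowed from \cite{FJ}: the example and its origin in an exponential integral, the idea of comparing exponentials at infinity, and the commutator argument, which is a form of Goursat's lemma \cite[Lem.\,4.5]{FJ} and was put in Picard--Vessiot terms by Dreyfus and Rivoal \cite{DR}. The rescalings form Ramis's exponential torus, and splitting a Lie algebra under such a torus is a familiar device from \cite{Katz}. Non-abelian number fields also serve as an obstruction in the work of Fres\'an, Lam, and Qin \cite{FLQ} on $G$-functions. There they are trace fields of monodromy groups, and they enter after an appeal to the classification of Beukers and Heckman. What we add is that the cyclotomic test above applies to hypergeometric equations of every order, reducible or not, and so makes a classification unnecessary.

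The proof occupies Sections \ref{sec:torus} to \ref{sec:proof}, and allows complex parameters in $(\ast)$. Section~\ref{sec:other} is a complement that is not needed for the theorem. It recovers, again without a classification, the whole family of examples of \cite[Th.\,5.7]{FJ}.

\section{Formal solutions and the exponential torus}\label{sec:torus}

In this section, we state the facts we use from differential Galois theory, and check the one property of hypergeometric equations that enters the proof.

\begin{para}\label{par:PV}
We consider systems $Y'=AY$ with $A$ a square matrix over $\IC[z,z^{-1}]$, and identify a scalar operator with its companion system. Their solutions are holomorphic on the Riemann surface of the logarithm. Given finitely many systems, let $K$ be the field generated over $\IC(z)$ by the entries of their solutions, and $G$ the group of differential automorphisms of $K$ over $\IC(z)$. The following facts are in \cite[\S1.3 and \S1.4]{PS}.
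\begin{enumerate}
\item Every differential field with constants $\IC$ that is generated over $\IC(z)$ by the entries of fundamental matrices of these systems is isomorphic to $K$ over $\IC(z)$.
\item The action on the solution spaces makes $G$ a linear algebraic group. Its image in the linear group of one solution space is the Galois group of the corresponding system.
\item The elements of $K$ fixed by the identity component $G^\circ$ are algebraic over $\IC(z)$.
\end{enumerate}
\end{para}

\begin{para}\label{par:torus}
Consider the differential rings of formal expressions
\[
\cR=\IC(\!(z^{-1})\!)\bigl[(z^a)_{a\in\IC},\log z\bigr]\qquad\text{and}\qquad \cF=\bigoplus_{s\in\IC}\cR\,e^{sz},
\]
with the usual rules for products and derivatives. The ring $\cF$ is a domain, and its field of fractions has constants $\IC$; see \cite[\S3.2]{PS}. We say that a system of rank $n$ has \emph{frequencies} $s_1,\dots,s_n$ if it has a fundamental matrix whose $i$-th column has entries in $\cR e^{s_iz}$.

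Suppose that each of the systems in \ref{par:PV} has such a matrix. By (1), we can fix an isomorphism between $K$ and the field generated by their entries, and so view an element of $K$ either as a function or formally. No asymptotic meaning is attached to this identification.

For every homomorphism of abstract groups $\chi\colon(\IC,+)\to\IC^\times$, multiplication by $\chi(s)$ on $\cR e^{sz}$ is a differential automorphism of $\cF$. It rescales the columns of our fundamental matrices, so it induces an element
\[
\tau_\chi\in G,\quad\text{acting by $\chi(s)$ on the solutions of frequency $s$.}
\]
Taking $\chi(s)=e^{ts}$ and differentiating at $t=0$, we see that the Lie algebra of $G$ contains the operator $D$ that acts by $s$ on the solutions of frequency $s$.
\end{para}

\begin{para}
Write $\partial=d/dz$ and $\vartheta=z\partial$. By a \emph{hypergeometric operator} we mean
\begin{equation}\label{eq:hyp}
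H=Q(\vartheta)-(\rho z)^dP(\vartheta),
\end{equation}
where $\rho\in\IC^\times$ and $P,Q\in\IC[X]$ are monic with $d=\deg Q-\deg P\geq1$. Let $\Khyp$ be the field generated over $\IC(z)$ by the solutions of all hypergeometric operators and their derivatives. It contains every series $(\ast)$. Indeed, for $\lambda\neq0$ this series is annihilated by \eqref{eq:hyp} with $d=q-p$, $\rho^d=d^d\lambda$, and
\[
P=(X+d)\prod_{i=1}^p(X+d\alpha_i),\qquad Q=X\prod_{j=1}^q(X+d\beta_j-d).
\]
The next lemma is classical. We write $\mu_d$ for the group of $d$-th roots of unity.
\end{para}

\begin{lem}\label{lem:hyp}
The operator \eqref{eq:hyp} has frequencies $0$, repeated $\deg P$ times, and the $d$ elements of $\rho\mu_d$.
\end{lem}

\begin{proof}
The kernel of $P(\vartheta)$ has a basis of $\deg P$ monomials $y_0=z^a(\log z)^b$. Starting from one of them, solve successively
\[
P(\vartheta)y_{n}=(\rho z)^{-d}Q(\vartheta)y_{n-1},\qquad y_n\in z^{a-dn}\IC[\log z].
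\]
This is possible because $P(\vartheta)$ is surjective on each of these spaces. For large $n$ it preserves the degree in $\log z$, so $\sum y_n$ lies in $\cR$. We obtain $\deg P$ solutions of $H$, and their leading terms show that they are linearly independent.

Each $s\in\rho\mu_d$ is a simple root of $\phi=X^{\deg Q}-\rho^dX^{\deg P}$, and the operator $z^{-\deg Q}H-\phi(\partial)$ has coefficients in $z^{-1}\IC[z^{-1}]$. Hence
\[
z^{-\deg Q}H(z^ae^{sz})\in\bigl(\phi'(s)a+c+z^{-1}\IC[z^{-1}]\bigr)z^{a-1}e^{sz},
\]
with $c$ independent of $a$. For $a=-c/\phi'(s)$, the coefficients of a solution of the form $z^ae^{sz}(1+u_1z^{-1}+\cdots)$ can thus be found one after the other.
\end{proof}

\section{\texorpdfstring{The $E$-functions of a quartic and their differential system}{The E-functions of a quartic and their differential system}}\label{sec:quartic}

In this section, we write down a system of rank three for the series of the theorem, and show that its Galois group contains $\SL_3$. We fix a polynomial
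\[
f=x^4-a_3x^3-a_2x^2-a_1x-a_0\in\Qbar[x]
\]
with critical points $x_1,x_2,x_3$, and assume that the numbers $s_i=-f(x_i)$ are distinct. We set $S=\diag(s_1,s_2,s_3)$.

\begin{para}\label{par:series}
We begin with the expansion from \cite[5.4]{FJ}. For $z>0$, the integral $\int_\IR x^\nu e^{-zx^4}dx$ vanishes if $\nu$ is odd, and equals $\frac12\Gamma(\frac{\nu+1}4)z^{-(\nu+1)/4}$ if $\nu$ is even. Expanding $e^{z(x^4-f)}$ and using dominated convergence, we get
\begin{equation}\label{eq:integral}
z^{1/2}\int_\IR e^{-zf(x)}dx=\tfrac12\Gamma(\tfrac14)\,z^{1/4}E_0(z)+\tfrac12\Gamma(-\tfrac14)\,z^{3/4}E_2(z),
\end{equation}
where, for $r\in\{0,2\}$,
\begin{equation}\label{eq:Er}
E_r(z)=\sum\frac{a_0^{k_0}a_1^{k_1}a_2^{k_2}a_3^{k_3}}{k_0!\,k_1!\,k_2!\,k_3!}\,\bigl(\tfrac{1-r}4\bigr)_j\,z^{k-j}.
\end{equation}
The sum is over integers $j,k_0,\dots,k_3\geq0$ with $k_1+2k_2+3k_3=4j-r$, and $k$ stands for $k_0+\dots+k_3$. The exponent $n=k-j$ satisfies $4n+r=4k_0+3k_1+2k_2+k_3$, so that $n\geq0$ and $j\leq k\leq4n+2$.

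For $f=x^4-x^2+x$ and $r=0$, only the terms with $k_0=k_3=0$ remain. Then $k_1=2m$ is even, $j=n-m$, and $k_2=2n-3m$. So $E_0$ is the series of the theorem.
\end{para}

\begin{lem}\label{lem:system}
There is a $3\times3$ matrix $C=(c_{ij})$ over $\Qbar$, with $c_{ii}=0$ and $c_{ij}\neq0$ for $i\neq j$, such that the system
\begin{equation}\label{eq:system}
Y'=(S+C/z)\,Y
\end{equation}
has the following properties.
\begin{enumerate}
\item It has a basis of solutions $z^{c}v_c(z)$, with $c\in\{-\frac14,0,\frac14\}$ and $v_c$ entire.
\item There are non-zero solutions $Y_0,Y_2$ and a linear form $\ell$ with coefficients in $\Qbar$ such that $\ell(Y_r)=z^{(r+1)/4}E_r$.
\end{enumerate}
\end{lem}

\begin{proof}
For a polynomial $g$, set $I(g)=z^{1/2}\int_\IR g\,e^{-zf}dx$. Differentiation and integration by parts give
\[
I(g)'=\frac{I(g)}{2z}-I(fg)\qquad\text{and}\qquad I(f'g)=\frac{I(g')}z.
\]
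The polynomials $g_i=f'/(x-x_i)$ form a basis of the polynomials of degree at most two, and $fg_i=f'h_i-s_ig_i$ with $h_i=(f+s_i)/(x-x_i)$. Therefore
\[
I(g_i)'=s_iI(g_i)+z^{-1}I(\tfrac12g_i-h_i').
\]
Define $C$ by $\frac12g_i-h_i'=\sum_jc_{ij}g_j$, so that the vector $Y=(I(g_i))_i$ solves \eqref{eq:system}. Evaluating at $x_i$ and at $x_j$ for $j\neq i$, we find
\[
c_{ii}=0\qquad\text{and}\qquad c_{ij}=\frac{s_i-s_j}{(x_i-x_j)^2f''(x_j)}\neq0.
\]

The transpose of $C$ represents the map $g\mapsto\frac12g-h'$, where $h$ is the quotient in the Euclidean division of $fg$ by $f'$. In the basis $1,x,x^2$, this map is triangular with diagonal $\frac14,0,-\frac14$. These eigenvalues are distinct modulo $\IZ$, and $0$ is a regular singularity and the only finite one. Frobenius's method thus gives (1).

Let $\ell$ be the linear form given by the coordinates of $1$ in the basis $(g_i)$, so that $\ell(Y)=I(1)$. Decompose $Y$ in the basis (1) and compare with \eqref{eq:integral}. Up to non-zero constants, the components with $c=\frac14$ and $c=-\frac14$ are the required $Y_0$ and $Y_2$. The first is non-zero because $E_0(0)=1$. The second is non-zero because $I(x^2)\sim\frac12\Gamma(\frac34)z^{-1/4}$ is unbounded as $z\to0^+$.
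\end{proof}

\begin{prop}\label{pro:E}
The series $E_0$ and $E_2$ are $E$-functions.
\end{prop}

\begin{proof}
By Lemma \ref{lem:system}, the derivatives of $E_r$ lie in the $\Qbar(z)$-span of the three entries of $z^{-(r+1)/4}Y_r$, which gives a differential equation. By \ref{par:series}, the coefficient of $z^n/n!$ in $E_r$ is a sum of at most $(4n+3)^4$ terms
\[
a_0^{k_0}a_1^{k_1}a_2^{k_2}a_3^{k_3}\cdot\frac{k!}{k_0!\,k_1!\,k_2!\,k_3!}\cdot\frac{(\pm\frac14)_j}{j!}\cdot\binom kj^{-1},\qquad j\leq k\leq4n+2.
\]
The second factor is an integer bounded by $4^k$, and the last two are rational numbers of absolute value at most $1$. So the conjugates of the coefficients grow at most exponentially. The third factor is $\binom{\mp1/4}{j}$ up to sign. It is therefore integral at odd primes, and its denominator divides $8^j$. By Legendre's formula, $\binom kj$ divides $\lcm(1,\dots,k)$. If $\delta$ is a common denominator of the $a_i$, then $(8\delta)^{4n+2}\lcm(1,\dots,4n+2)$ is a common denominator of the first $n+1$ coefficients. It grows exponentially by Chebyshev's estimate.
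\end{proof}

\begin{para}\label{par:formal}
The system \eqref{eq:system} has frequencies $s_1,s_2,s_3$. To see this, look for a fundamental matrix $Ue^{zS}$ with $U=\sum_{n\geq0}U_nz^{-n}$ and $U_0$ the identity. The conditions are
\[
U_{n+1}S-SU_{n+1}=(C+n)U_n\qquad(n\geq0).
\]
As the $s_i$ are distinct, this equation is solvable when the right-hand side has zero diagonal, and it then prescribes exactly the off-diagonal entries of $U_{n+1}$. For $n=0$, the diagonal vanishes because $c_{ii}=0$. For $n\geq1$, we make it vanish by our choice of the diagonal of $U_n$. Note that
\begin{equation}\label{eq:U1}
(U_1)_{ij}=c_{ij}/(s_j-s_i)\neq0\qquad\text{for }i\neq j.
\end{equation}
\end{para}

\begin{prop}\label{pro:SL3}
If none of the $s_i$ is the midpoint of the other two, then the Galois group $G$ of \eqref{eq:system} contains $\SL_3$.
\end{prop}

\begin{proof}
We use the columns of $Ue^{zS}$ as a basis of solutions. By \ref{par:torus}, the Lie algebra $\fg$ of $G$ contains $S$. The matrix units satisfy $[S,e_{ij}]=(s_i-s_j)e_{ij}$, and the six numbers $s_i-s_j$ with $i\neq j$ are non-zero and distinct by assumption. So $\fg$ is spanned by diagonal matrices and by those $e_{ij}$ that it contains. It suffices to show that it contains all six.

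Suppose that $e_{ij}\notin\fg$ for some $i\neq j$. The set $J=\{j\}\cup\{k\mid e_{kj}\in\fg\}$ does not contain $i$. Since $[e_{lk},e_{kj}]=e_{lj}$ for $l\neq j$, the columns indexed by $J$ span a subspace stable under $\fg$, and hence under $G^\circ$. Let $w$ be the minor of $Ue^{zS}$ with columns $J$ and rows $(J\setminus\{j\})\cup\{i\}$. It has size one or two. By \eqref{eq:U1}, it is a non-zero multiple of $z^{-1}e^{sz}(1+O(z^{-1}))$, where $s=\sum_{k\in J}s_k$. Thus
\begin{equation}\label{eq:logder}
w'/w=s-z^{-1}+O(z^{-2})\quad\text{in }\IC(\!(z^{-1})\!).
\end{equation}
The group $G^\circ$ multiplies $w$ by constants, so $w'/w$ is algebraic over $\IC(z)$.

Now view $w$ as a function. By Lemma \ref{lem:system}\,(1), we have
\begin{equation}\label{eq:w}
w=z^{-1/2}\psi(z^{1/4})\quad\text{with $\psi$ entire.}
\end{equation}
As a function of $z^{1/4}$, the quotient $w'/w$ is algebraic and meromorphic on $\IC$, hence rational. The field $\IC(z,w'/w)$ is therefore $\IC(z)$, $\IC(z^{1/2})$, or $\IC(z^{1/4})$. It embeds over $\IC(z)$ in $\IC(\!(z^{-1})\!)$, where $z$ is not a square, so $w'/w\in\IC(z)$. By \eqref{eq:w}, the residue of $w'/w$ is at least $-\frac12$ at $0$, and non-negative at all other points of $\IC$. By \eqref{eq:logder}, these residues add up to $-1$. This is a contradiction.
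\end{proof}

\section{Transcendence over hypergeometric functions}\label{sec:proof}

In this section, we reduce the theorem to a statement about one hypergeometric operator at a time, and prove that statement with the exponential torus.

\begin{para}\label{par:setting}
Let $f$ satisfy the hypothesis of Proposition \ref{pro:SL3}, and let $H_1,\dots,H_n$ be hypergeometric operators. Form the field $K$ and the group $G$ of \ref{par:PV} for these operators together with the system \eqref{eq:system}. By Lemma \ref{lem:hyp} and \ref{par:formal}, the elements $\tau_\chi\in G$ are defined. Let $V$ be the solution space of \eqref{eq:system}. The image of $G$ in $\GL(V)$ contains $\SL(V)$. Let $N_i$ be the normal subgroup of $G$ that fixes all solutions of $H_i$.
\end{para}

\begin{lem}\label{lem:goursat}
Suppose that each $N_i$ contains an element that is not scalar on $V$. Then $E_0$ and $E_2$ are transcendental over the field $L$ generated over $\IC(z)$ by the solutions of $H_1,\dots,H_n$ and their derivatives.
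\end{lem}

\begin{proof}
A subgroup of $\GL_3(\IC)$ normalised by $\SL_3(\IC)$ consists of scalars or contains $\SL_3(\IC)$; see \cite[Th.\,4.9]{Artin}. So the image of each $N_i$ contains $\SL(V)$. If two normal subgroups of $G$ have this property, then so does their intersection, because it contains their commutators and $\SL(V)$ is perfect. Hence $N=N_1\cap\dots\cap N_n$ is transitive on $V\setminus\{0\}$. The orbit of $\ell(Y_r)$ under $N$ thus contains all non-zero constant multiples of $\ell(Y_0)=z^{1/4}E_0$, and is infinite. Since $N$ fixes $L$, the function $\ell(Y_r)=z^{(r+1)/4}E_r$ is transcendental over $L$, and so is $E_r$.
\end{proof}

\begin{lem}\label{lem:ratio}
For $f=x^4-x^2+x$, the numbers $s_1,s_2,s_3$ are distinct, and the ratio $\eta=(s_3-s_1)/(s_2-s_1)$ lies in no cyclotomic field.
\end{lem}

\begin{proof}
The numbers $y_i=2x_i$ are the roots of $y^3-2y+2$. This is an Eisenstein polynomial of discriminant $-76$, so its Galois group is $\mathfrak S_3$. From $f-\frac14xf'=\frac14(3x-2x^2)$ we get $s_i=\frac18(y_i^2-3y_i)$. Each $s_i$ is thus irrational and generates the cubic field $\IQ(y_i)$, so the three conjugates $s_i$ are distinct. The first four power sums of the $y_i$ are $0,4,-6,8$, which gives $\sum s_i=\frac12$ and $\sum s_i^2=\frac54$.

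If $\eta$ lay in a cyclotomic field, it would be fixed by the commutator subgroup of $\mathfrak S_3$, and hence equal to $(s_1-s_2)/(s_3-s_2)$. After clearing denominators, this equality reads $3\sum s_i^2=(\sum s_i)^2$, which is false.
\end{proof}

\begin{proof}[Proof of the theorem]
Take $f=x^4-x^2+x$. By \ref{par:series} and Proposition \ref{pro:E}, the series $E_0$ is an $E$-function. We show that it is transcendental over $\Khyp$. An algebraic relation would involve only finitely many hypergeometric operators $H_1,\dots,H_n$. As $\eta$ is irrational, none of the $s_i$ is the midpoint of the other two. We are thus in the setting of \ref{par:setting}, and it remains to check the hypothesis of Lemma \ref{lem:goursat}.

Write $H_i$ in the form \eqref{eq:hyp}. By Lemma \ref{lem:hyp}, its frequencies lie in the additive group $\Lambda=\rho\,\IQ(\mu_d)$. A ratio of non-zero elements of $\Lambda$ lies in $\IQ(\mu_d)$, so by Lemma \ref{lem:ratio} there is a $j\in\{2,3\}$ with $s_j-s_1\notin\Lambda$. Since $\IC^\times$ is divisible and contains all roots of unity, there is a homomorphism $\chi\colon\IC\to\IC^\times$ that is trivial on $\Lambda$ and satisfies $\chi(s_j-s_1)\neq1$. Then $\tau_\chi$ belongs to $N_i$, and it has the two distinct eigenvalues $\chi(s_1)$ and $\chi(s_j)$ on $V$.
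\end{proof}

\section{The other quartics}\label{sec:other}

The preceding proof applies to every quartic whose ratio $\eta$ is not cyclotomic. Fres\'an and Jossen obtain the same conclusion whenever the critical values form a non-degenerate triangle that is not equilateral. In this section, we recover their statement from the rotational symmetry of hypergeometric operators.

\begin{prop}\label{pro:triangle}
In the setting of \ref{par:setting}, suppose that $\Delta=\{s_1,s_2,s_3\}$ is not contained in a line, and that some $N_i$ acts on $V$ by scalars. Then $\Delta$ is an equilateral triangle.
\end{prop}

\begin{proof}
Write $H_i$ in the form \eqref{eq:hyp}. Let $W\subseteq\cF$ be its solution space, and $\fh\subseteq\mathfrak{gl}(W)$ the Lie algebra of its Galois group $G/N_i$. The surjection $G\to\PGL(V)$ factors through $G/N_i$. We get a surjection $\pi\colon\fh\to\mathfrak{pgl}(V)\cong\fsl_3$ that sends the operator $D$ of \ref{par:torus} to the class of $S$. By Lemma \ref{lem:hyp}, the eigenvalues of $D$ on $W$ lie in $\{0\}\cup\rho\mu_d$, and the eigenspace $W_a$ is a line for $a\in\rho\mu_d$.

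For $\zeta\in\mu_d$ and a choice of $\log\zeta$, the substitution $z\mapsto\zeta z$ is a ring automorphism $\gamma_\zeta$ of $\cF$. It commutes with $\vartheta$ and $H_i$, and maps $\IC(z)$ to itself. So it acts on $W$, normalises $G/N_i$ and $\fh$, and maps $W_a$ onto $W_{\zeta a}$.

Replace $W$ by the graded module of its socle filtration under $\fh$, and $\fh$ by its image. The $\gamma_\zeta$ still act, since the filtration is canonical, and the eigenvalues of $D$ keep their multiplicities. The map $\pi$ is still defined, since we have divided $\fh$ by a nilpotent ideal. Now $W$ is faithful and semisimple, so $\fh$ is reductive and $\fh=\fs\oplus\ker\pi$ for an ideal $\fs\cong\fsl_3$. Every simple $\fh$-module is a tensor product of simple modules over the simple ideals and the centre of $\fh$.

On a non-trivial simple $\fsl_3$-module, the eigenvalues of the class of $S$ include a translate of $\Delta$ or of $-\Delta$. Indeed, let $\omega$ be the highest weight and $\alpha,\beta$ the simple roots, named so that $\langle\omega,\alpha^\vee\rangle>0$. Then $\omega$, $\omega-\alpha$, and $\omega-\alpha-\beta$ are weights, and they give such a translate. It follows that $D$ has three non-collinear eigenvalues on the submodule $\fs W$. Among them are two non-zero numbers $a$ and $\zeta a$ with $\zeta\in\mu_d\setminus\{\pm1\}$. Consider the ideal $\fs'=\gamma_\zeta\fs\gamma_\zeta^{-1}$. The non-zero eigenvalues of $[D,-]$ are the six distinct numbers $s_j-s_k$ on $\fs$, and the numbers $\zeta(s_j-s_k)$ on $\fs'$.

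\smallskip
\textbf{Case $\fs'=\fs$.} The group generated by $-1$ and $\zeta$ acts freely on the six numbers $s_j-s_k$. Its order is even and greater than two, so it is six. These numbers then all have the same absolute value, and $\Delta$ is equilateral.

\smallskip
\textbf{Case $\fs'\neq\fs$.} The line $W_{\zeta a}=\gamma_\zeta W_a$ lies in $\fs W\cap\fs'W$. A simple submodule of this intersection has the form $M\otimes M'\otimes M''$, where $M$ and $M'$ are non-trivial simple modules over $\fs$ and $\fs'$. The component of $D$ in $\fs'$ has at least three distinct eigenvalues on $M'$. So $\{0\}\cup\rho\mu_d$ contains three distinct translates of one of the triangles $\pm\Delta$. Their circumcentres are distinct, so at most one of them is inscribed in the circle of radius $|\rho|$ about $0$. Each of the other two has a vertex at $0$ and its remaining vertices on that circle, and the vertex placed at $0$ is not the same for both. Thus two vertices of $\Delta$ are each equidistant from the other two, and $\Delta$ is equilateral.
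\end{proof}

\begin{thm}[{compare \cite[Th.\,5.7]{FJ}}]
Let $f\in\Qbar[x]$ be a monic quartic whose critical values form a non-degenerate triangle that is not equilateral. Then the series $E_0$ and $E_2$ of \eqref{eq:Er} are $E$-functions, and each of them is transcendental over $\Khyp$.
\end{thm}

\begin{proof}
They are $E$-functions by Proposition \ref{pro:E}. The $s_i$ are not collinear, so Proposition \ref{pro:SL3} applies. By Proposition \ref{pro:triangle}, the hypothesis of Lemma \ref{lem:goursat} holds for every finite family of hypergeometric operators.
\end{proof}

\end{document}
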